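# Train tracks for all cyclic splittings, and an automorphism with transcendental stretch factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the train track theorem for every automorphism preserving a deformation space of splittings over infinite cyclic groups, with no finiteness or co-Hopfian hypothesis. In particular, fully irreducible automorphisms of generalized Baumslag–Solitar groups have train track representatives. For general finitely presented edge groups, we show that relative train track maps need not exist.

## 1. Introduction

Throughout, $G$ is finitely generated, and $G$-trees are simplicial, without inversions, and have finite quotient. A *deformation space* $\mathcal D$ is the set of trees with a given family of elliptic subgroups. An automorphism $\Phi$ *preserves* $\mathcal D$ if it permutes this family.

A *$\Phi$-map* of a tree $S$ is a map $f:S\to S$ with $f(gx)=\Phi(g)f(x)$ that sends vertices to vertices and edges to edge paths, possibly trivial or unreduced. The $(e',e)$ entry of its *transition matrix* counts the crossings of $e'$ by $f(e)$ in $S/G$. It is a *train track map* if all its iterates are injective on every edge.

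### Previous results

Train tracks for free groups are due to Bestvina and Handel [BH]. Lyman's thesis [L1] states two theorems for automorphisms realized on a graph of groups with finitely generated vertex and edge groups. The first gives an irreducible train track map on some nontrivial splitting. The second gives a relative train track map in the original deformation space.

The argument needs a bound on the number of edges, and certain valence-two vertices can destroy this bound. The published version [L2] therefore assumes one of the following:

- reduced trees have finitely generated edge groups, and no iterate of $\Phi$ maps a generalized edge group properly into a conjugate of itself;
- the trees are locally finite, and the stabilizer of $\mathcal D$ in $\operatorname{Out}(G)$ has finitely many orbits of cells on a certain retract of $\mathcal D$.

Meinert [Me] treats irreducible automorphisms when there are finitely many orbits of simplices, and Bouette [Bo] treats the groups $BS(p,pn)$. To my knowledge these are the best previous results.

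Lyman [L2] asks whether the obstruction really occurs, and suggests looking at $\langle a,s,t\mid tat^{-1}=sas^{-1}=a^2\rangle$. Papin [P2] records as open whether fully irreducible automorphisms of generalized Baumslag–Solitar (GBS) groups have train tracks.

### New results

Call $\Phi$ *irreducible* if no $\Phi$-map of a minimal tree in $\mathcal D$ preserves a proper $G$-invariant subforest containing the axis of a hyperbolic element. Using translation lengths in any $T\in\mathcal D$, put
$$\operatorname{gr}(\Phi)=\sup_{g\in G}\limsup_{n\to\infty}\|\Phi^n(g)\|_T^{1/n}.$$

**Theorem A.** *Let $\mathcal D$ be the deformation space of a nontrivial minimal $G$-tree with infinite cyclic edge stabilizers, and let $\Phi\in\operatorname{Aut}(G)$ preserve $\mathcal D$.*

1. *There is a train track $\Phi$-map with irreducible transition matrix on a nontrivial minimal tree $S$ with infinite cyclic edge stabilizers. The tree $S$ is a collapse of a tree in $\mathcal D$. If $\Phi$ is irreducible, then $S\in\mathcal D$.*
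2. *Some minimal $T\in\mathcal D$ with infinite cyclic edge stabilizers has a $\Phi$-map $f$ and a finite filtration by $G$- and $f$-invariant subforests with the following properties. Each stratum $H$ has irreducible transition matrix. For every edge $e$ of $H$ and every $n$, the path $f^n(e)\subset T$ crosses no edge of $H$ twice.*
3. *The number $\operatorname{gr}(\Phi)$ is the spectral radius of a nonnegative integer matrix.*

Part 2 is the non-cancellation property of the partial train track maps of [GJLL, L1]. I do not claim the further normalizations in the definition of a relative train track map, such as (RTT-ii).

**Corollary.** *Theorem A applies to every automorphism of every non-elementary GBS group, and each fully irreducible one has a train track representative on a GBS tree. It also applies to every automorphism of a one-ended finitely presented group with nontrivial cyclic JSJ decomposition.*

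Some restriction on edge groups is necessary.

**Theorem B.** *There is a finite graph of finitely presented groups, with fundamental group $G$ and deformation space $\mathcal D$, and an automorphism $\Phi$ preserving $\mathcal D$ such that $\operatorname{gr}(\Phi)$ is transcendental. No tree in $\mathcal D$ carries a relative train track map for $\Phi$, or a map as in Theorem A(2). The stretch factor of $\Phi$ for conjugacy length in a word metric also equals $\operatorname{gr}(\Phi)$.*

Thus the unconditional relative statement in [L1] is false. The last sentence gives a negative answer to Fioravanti's question whether stretch factors of automorphisms of finitely presented groups are algebraic integers [Fi, §2.1].

As in [BH, Be], we prove Theorem A by minimizing a Perron–Frobenius eigenvalue. The new point is that the infimum is attained although the number of edges is unbounded. Section 4 proves estimates independent of the number of edges. Section 5 uses them to replace a minimizing sequence by one with boundedly many edges.

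## 2. Factors

In this section "elliptic" refers to a fixed tree with infinite cyclic edge stabilizers. A *factor* is a non-elliptic subgroup that is the stabilizer of a component of a $G$-invariant subforest, in some tree of this deformation space with infinite cyclic edge stabilizers. Factors are finitely generated, being vertex groups of cyclic splittings of $G$. The following invariants are modelled on [GL1, §4] and [P1, §4].

Let $P$ be a factor with minimal subtree $T_P$.

- Let $b(P)$ be the first Betti number of $T_P/P$.
- A *peak* of $P$ is a maximal elliptic subgroup of $P$ with bounded fixed set in $T_P$. Let $s(P)$ count conjugacy classes of peaks, with noncyclic peaks counted twice.
- A subgroup $H$ of a cyclic peak $Q$ is *isolated* if every elliptic subgroup of $P$ containing $H$ lies in $Q$. Let $Q^\circ$ be generated by the non-isolated subgroups of $Q$.
- Let $t(P)=\sum[Q:Q^\circ]$, summed over conjugacy classes of cyclic peaks.

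These notions depend only on the elliptic subgroups of $P$. Indeed, $b(P)$ is the rank of the free quotient obtained by killing them, and trees in one deformation space are equivariantly quasi-isometric.

An edge of a graph of groups is *collapsible* if it is not a loop and has the same group as one of its endpoints. Suppose there are no collapsible edges. A vertex group equal to an incident edge group then fixes a ray. Hence the peaks are the vertex groups properly containing all incident edge groups. A subgroup of a cyclic peak $Q$ is isolated exactly when it lies in no incident edge group. So $Q^\circ$ is generated by the incident edge groups, and $t(P)$ is finite.

**Lemma 1.** *If $P'\le P$ are factors, then $(b,s)(P')\le(b,s)(P)$ lexicographically. If equality holds, then:*

*(a) every cyclic peak $Q'$ of $P'$ lies in a cyclic peak $Q$ of $P$ with $Q^\circ=Q'^\circ$, and isolated subgroups of $P'$ are isolated in $P$;*

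*(b) $t(P')\le t(P)$, with equality only if $P'=P$.*

*Proof.* Take a tree exhibiting $P'$ as a factor, and let $U'\subset U$ be the minimal subtrees of $P'$ and $P$. Then $U'/P'$ is a subgraph of groups of $U/P$, so $b(P')\le b(P)$. Collapse collapsible edges of this subgraph until none remain.

If $b(P')=b(P)$, the rest of $U/P$ consists of finite trees, each attached at one vertex. Collapse their collapsible edges until none remain. The whole graph now has no collapsible edge, and the only change to the subgraph is that some cyclic vertex groups have been enlarged.

Every peak vertex of the subgraph is still a peak vertex. So is every enlarged vertex, and every vertex outside the subgraph. Hence $s(P')\le s(P)$. Equality forces that there are no outside vertices, and that only cyclic peaks were enlarged, to cyclic groups. Both assertions follow. ∎

We will use the following consequence of (a).

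**(C)** Let $P\le P^+$ be factors with the same $(b,s)$. Let $\Psi$ be an automorphism preserving the deformation space, with $\Psi(P)\le P^+$. If a cyclic peak $Q$ of $P$ and its image $\Psi(Q)$ lie in the same peak of $P^+$, then $\Psi(Q^\circ)=Q^\circ$.

## 3. Admissible trees and moves

Fix $\mathcal D$ and $\Phi$ as in Theorem A. A nontrivial minimal tree $S$ is *admissible* if:

- its edge stabilizers are infinite cyclic and elliptic in $\mathcal D$;
- every subgroup elliptic in $\mathcal D$ is elliptic in $S$;
- it carries a $\Phi$-map.

Write $\Gamma=S/G$. By minimality, $\Phi$-maps of $S$ are surjective. Let $\lambda(S)\ge1$ be the least spectral radius of their transition matrices. It exists because nonnegative integer matrices of bounded size have only finitely many spectral radii below any given bound.

Let $\lambda_*$ be the infimum of $\lambda(S)$ over admissible trees. Let $\Lambda$ be the value of $\lambda$ on the tree given in Theorem A.

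**Lemma 2.** *An admissible tree $S$ is a collapse of a minimal tree in $\mathcal D$ with infinite cyclic edge stabilizers. The automorphism $\Phi$ permutes those vertex stabilizers of $S$ that are not elliptic in $\mathcal D$. In particular, it preserves the deformation space of $S$.*

*Proof.* Replace each such vertex by the minimal subtree of its stabilizer in the given tree. Attach each incident edge equivariantly at a vertex fixed by its stabilizer. This gives the required tree.

Each of these vertex stabilizers is a factor for $\mathcal D$ and fixes a unique vertex of $S$. So $\Phi$ maps each into a unique one, inducing a self-map of a finite set of conjugacy classes. On periodic classes the inclusions are equalities, by Lemma 1. For an arbitrary such stabilizer $P$, some $\Phi^n(P)$ lies in a periodic one, which has the form $\Phi^n(P')$ with $P'$ periodic. Then $P\le P'$, so $P=P'$. ∎

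We may therefore apply Section 2 to the deformation space of any admissible tree. We do so in Sections 4 and 5.

### Ramps

A *ramp* in $\Gamma$ is an edge path without repeated edges in which each interior vertex has valence two in $\Gamma$ and has the same group as the following edge. We regard it as running upward, from *bottom* to *top*. An interior vertex is a *jump* if its group properly contains that of the preceding edge.

A *strand* is a segment of $S$ lifting a ramp. Stabilizers increase along its interior and lie in the cyclic stabilizer $Q$ of its top edge. From an interior point there is only one way up. Strands with the same top edge differ by elements of $Q$, so they have equal stabilizers at equal interior heights.

**Lemma 3.** *There is a number $r$, depending only on $\mathcal D$, such that the quotient of any admissible tree is a union of at most $r$ ramps with disjoint interiors.*

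*Proof.* A collapse takes a ramp to a ramp or a point. By Lemma 2 we may thus assume $S\in\mathcal D$. Each leaf of $\Gamma$ carries a peak of $G$. So $\Gamma$ consists of a number of chains of valence-two vertices that is bounded in terms of $b(G)$ and $s(G)$.

Read the edge and vertex groups along a chain. Each local maximum, meaning a proper increase followed, after equalities, by a proper decrease, gives a peak. These peaks are pairwise non-conjugate. After cutting at them, the groups on each piece first decrease and then increase. Each piece is a union of at most two ramps. ∎

We always fix such a decomposition, and call the endpoints of its ramps and strands *nodes*.

### Multipliers

Suppose $x$ and $f^p(x)$ lie over the interior of the same ramp. Choose $g\in G$ so that $x$ and $gf^p(x)$ lie on one strand, and write
$$F=gf^p,\qquad \Psi=\operatorname{ad}_g\circ\Phi^p.$$
Then $\Psi$ maps $G_x$ into $Q\cong\mathbb Z$, so it acts on $G_x$ as multiplication by a rational number. We call this number the *multiplier* of $f^p$ at $x$.

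The multiplier does not depend on $g$. It is constant along any path that stays, together with its image, over the interior of the ramp. Moreover:

- If $\Psi^l(H)\le H$ for some $l\ge1$ and some nontrivial $H\le Q$, the multiplier is an integer. This happens, in particular, if $F(x)$ is not above $x$.
- If the multiplier is an integer, then $\Psi(A)\le A$ whenever $A$ and $\Psi(A)$ lie in $Q$.

### Moves

If a $\Phi$-map preserves a nonempty proper set of edge orbits, collapsing them gives an admissible tree. The new transition matrix is a principal submatrix of the old one. We need three further operations, which are variants of the valence-two homotopy of [BH] and the type II fold of [BF].

**Lemma 4 (rounding).** *Give a tree $S$ invariant positive edge lengths. Suppose a $\Phi$-equivariant map, not necessarily preserving vertices, sends the endpoints of each edge $e$ to points at distance at most $\mu|e|$. Then $S$ has a $\Phi$-map of spectral radius at most $\mu$.*

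*Proof.* Mark a generic point $t_i$ on the $i$th edge of $S/G$. Move the image of each vertex to the vertex in its component of the complement of the lifted marks, and extend geodesically. The $i$th row of the resulting matrix $M^t$ depends only on $t_i$.

The average $\overline M$ of these matrices has spectral radius at most $\mu$, by the length hypothesis. For $\mu'>\mu$, choose $w>0$ with $\overline Mw\le\mu'w$. Choose each $t_i$ so that $(M^tw)_i\le(\overline Mw)_i$. Then $M^t$ has spectral radius at most $\mu'$. There are only finitely many matrices $M^t$, so we may let $\mu'\downarrow\mu$. ∎

**Lemma 5 (collapsing).** *Let $f$ be a $\Phi$-map of an admissible tree, with matrix $M$, and let $w>0$ be a vector. Suppose a non-loop edge $e$ has the same group as its endpoint $u$, and*
$$w(e)\ge\sum w(e'),$$
*where the sum is over the other ends of edges at $u$ in $\Gamma$. Then collapsing $e$ gives an admissible tree with a $\Phi$-map whose matrix satisfies $M'w\le Mw$ on the remaining edges.*

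*Proof.* Let $\pi$ be the collapse. Let $\iota$ be the map back that sends the new vertex to the other endpoint of $e$ and extends the edges at $u$ across $e$. The hypothesis says that $\iota$ pushes $w$ forward to at most $w$. Take $\pi f\iota$. ∎

Call $w$ *balanced* if Lemma 5 applies nowhere. Then $w$ strictly decreases up every ramp, and every interior vertex of a ramp is a jump.

**Lemma 6 (removing a jump).** *Let $f$ be a $\Phi$-map of an admissible tree. Let $\sigma$ be a nontrivial edge path in the interior of a strand, with upper endpoint $v$, and put $B=G_v$. Suppose there are subtrees $Z_j\supset f^j(\sigma)$, for $0\le j<p$, such that:*

*(i) the stabilizer $Q_j$ of $Z_j$ is an edge stabilizer of $S$, and $hZ_j$ meets $Z_l$ only if $j=l$ and $h\in Q_j$;*

*(ii) for some $F=gf^p$ and $\Psi=\operatorname{ad}_g\circ\Phi^p$, we have $\Psi(B)\le B$ and $F(\sigma)\subset Q_0\sigma\cup\operatorname{Fix}(B)$.*

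*Then some admissible tree with the same quotient graph has a $\Phi$-map with the same matrix, and in it both edges at $v$ have the same group as $v$.*

*Proof.* Identify $x$ with $bx$, equivariantly, for $x\in f^j(\sigma)$, $b\in\Phi^j(B)$ and $0\le j<p$. The set $f^j(\sigma)$ is connected and contains a point fixed by $\Phi^j(B)$. So this is a sequence of folds, and the quotient is a tree with the same quotient graph.

By (i), stabilizers change only in translates of the $Z_j$, and in $Z_j$ they remain subgroups of $Q_j$. No $Z_j$ lies over a leaf of $\Gamma$, since a leaf group fixes no edge. Hence the new tree is minimal, with infinite cyclic edge stabilizers and the same elliptic subgroups.

Since $Q_0$ is abelian, $B$ fixes the image of $Q_0\sigma$. By (ii), $\Psi(B)$ then fixes the image of $F(\sigma)$, so $f$ descends. The stabilizer of $v$ is still $B$, and it now fixes the edge below $v$. ∎

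After this move, Lemma 5 applies to the heavier edge at $v$, whatever the vector $w$.

## 4. Uniform estimates

Put $\theta=2r\Lambda$ and $K=\theta^{(2r+1)(r+1)}$.

**Proposition 7.** *Let $f$ be a $\Phi$-map of an admissible tree $S$, with matrix $M$. Suppose $1\le\mu\le\Lambda$, and $w$ is a vector with $\min w=1$ such that*
$$(Mw)(e)\le\mu w(e)\quad\text{whenever }w(e)\le K.$$
*Then there is an admissible $S'$ with $\lambda(S')\le\mu$ and no more edge orbits than $S$. If $\max w>K$, it can be chosen with strictly fewer.*

*Proof.* We induct on the number of edge orbits. If $\max w\le K$, take $S'=S$. The move of Lemma 5 preserves the hypotheses. So assume that $\max w>K$ and that $w$ is balanced.

*A stable range of subgraphs.* For $0\le i\le(2r+1)(r+1)$, let $L_i$ be the union of the edges with $w(e)>K\theta^{-i}$. These are nonempty proper subgraphs, and each contains a lower portion of every ramp. Every edge crossed by $f(L_i)$ lies in $L_{i+1}$.

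There are at most $2r$ ends of ramps. So for some $i$, the subgraphs $L_i$ and $L^+=L_{i+r+1}$ contain the same top and bottom edges of ramps.

Every component of $L_i$ carries a non-elliptic group. Otherwise the component would be a tree with a leaf $u$ whose group equals that of its edge $e$. This leaf is not a jump, so it is a node. Since $w$ is balanced, another edge at $u$ has weight greater than $w(e)/2r$. That edge lies in $L_{i+1}$, contrary to the choice of $i$.

The components of $L_i,\dots,L^+$ correspond bijectively, and differ only by lengthening leaves up ramps. Such a leaf is a jump, so it carries a cyclic peak. Lengthening it only enlarges this peak to another cyclic group. Thus corresponding components have the same $(b,s)$.

*A cycle of ramps.* Let $U_j\subset L_{i+j}$ be the set of edges crossed by $f^l(L_i)$ for some $0\le l\le j$. If $U_{j+1}=U_j$ for some $j\le r$, collapse $U_j$. All remaining edges have weight at most $K$, and we are done.

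Otherwise there are edges $e_j\in U_j\setminus U_{j-1}$, for $1\le j\le r+1$, such that $f(e_j)$ crosses $e_{j+1}$. They lie in $L^+\setminus L_i$, so both endpoints of each are jumps. Choose $j,p$ so that $e_j,\dots,e_{j+p-1}$ lie on distinct ramps and $e_{j+p}$ lies on the ramp of $e_j$.

Lift $e_j$ to an edge $\sigma$. Let $A=G_\sigma$, and let $B$ be the stabilizer of its upper endpoint. For $0\le l\le p$, let $X_l\subset X_l^+$ be the components of the preimages of $L_{i+j+l}$ and $L^+$ that contain $f^l(\sigma)$. Let $P_l\le P_l^+$ be their stabilizers.

Choose $F=gf^p$ so that $F(\sigma)$ crosses an edge on a strand through $\sigma$. Then
$$\Phi(P_l)\le P_{l+1},\qquad gP_pg^{-1}\le P_0^+.$$
By Lemma 1, all these factors have the same $(b,s)$.

*Removing a jump.* The lower endpoint of $\sigma$ is a jump, so $A$ is isolated in $P_0$. By Lemma 1(a), $\Phi^l(A)$ is isolated in $P_l^+$. Let $Z_l$ be its fixed set in $X_l^+$.

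This set contains $f^l(\sigma)$, hence a lift of $e_{j+l}$, hence the point of $X_l^+$ over the leaf above that edge. The stabilizer $Q_l$ of this point is a cyclic peak of $P_l^+$ and fixes no other point of $X_l^+$. By isolation, $Q_l$ contains the stabilizer of every point of $Z_l$. Two intersecting translates of the $Z_l$ therefore determine the same peak and the same point over a leaf. As the ramps are distinct, condition (i) of Lemma 6 holds.

The peak of $P_0$ containing $A$ lies in $Q_0$. So does its $\Psi$-image, since $\Psi(A)\le Q_0$ is isolated in $P_0^+$. By (C), the multiplier is $\pm1$. Thus $\Psi(A)=A$, $\Psi(B)=B$, and
$$F(\sigma)\subset Z_0\subset Q_0\sigma\cup\operatorname{Fix}(B).$$
Apply Lemma 6, then Lemma 5, then the induction hypothesis. ∎

**Corollary 8.** *For every $\Phi$-map of every admissible tree and every $N$, each row sum of $M^N$ is at least $\lambda_*^N/K$.*

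*Proof.* Row sums are at least $1$ by surjectivity. If the claim fails, some row sum is less than $\mu^N/K$ with $1\le\mu<\lambda_*$. Take the entrywise minimum
$$w=\min_{0\le n\le N}\mu^{-n}M^n\mathbf 1.$$
Then $K\min w<1$. Wherever $w<1$, the minimum is attained at some $n\ge1$, so $Mw\le\mu w$ there. After rescaling $w$, Proposition 7 gives $\lambda_*\le\mu$, a contradiction. ∎

Call $(S,f)$ *lean* if $S$ is admissible, $f$ sends edges to geodesics and realizes $\lambda=\lambda(S)\le\Lambda$, and no admissible $S'$ with fewer edge orbits has $\lambda(S')\le\lambda$. Any admissible tree with $\lambda(S)\le\Lambda$ can be replaced by a lean pair without increasing $\lambda$.

For a lean pair, $M$ is irreducible, since otherwise we could collapse an invariant set of edges. Its positive eigenvector $w$, with $Mw=\lambda w$, is balanced by Lemma 5. It satisfies $\max w\le K\min w$ by Proposition 7. We use the left eigenvector to give $\Gamma$ total length $1$, so that $f$ stretches every edge uniformly by $\lambda$.

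**Lemma 9.** *A lean map is injective on strands. The ramps can be cut into at most $2r+r\Lambda K$ segments, called* laps, *each mapped monotonically into one ramp.*

*Proof.* Suppose the image of a strand backtracks at the image of an interior vertex $v$. The group $\Phi(G_v)$ fixes the image of the edge above $v$. So we can move $f(v)$ equivariantly one edge along the backtrack. This decreases the irreducible matrix $M$, and hence $\lambda$, which is impossible.

Cut the ramps at preimages of nodes and at points where the image reverses direction in $\Gamma$. By injectivity, a reversal inside a ramp is from upward to downward. So every lap not containing an end of its own ramp covers the bottom edge of its target ramp. Each edge is covered at most $\Lambda K$ times, because $Mw=\lambda w$. ∎

The next estimate uses a first-return count, as in Kac's lemma.

**Lemma 10.** *Let $(S,f)$ be lean with $\lambda>1$, and let $\alpha$ be a segment in the interior of a strand. Suppose its endpoints have the same image under $f^n$, and some iterate of $f$ sends this image to a vertex. Suppose also that, in $\Gamma$, the segment $\alpha$ is disjoint from $f(\alpha),\dots,f^{n-1}(\alpha)$. Then*
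$$|\alpha|\le K(1-\lambda_*/\lambda).$$

*Proof.* Subdivide $S$ at the preimages of vertices under a high power of $f$. Identify $f^i(x)$ with $f^i(y)$, equivariantly, whenever $1\le i<n$, $x,y\in\alpha$, and $f^n(x)=f^n(y)$.

On $f^i(\alpha)$ the quotient map factors through the finite tree $f^n(\alpha)$. So no essential loop is created, and the quotient $S'$ is a tree. The map $f$ descends to $S'$, and $f^{n-1}:S\to S$ factors through $S'$. Hence the minimal subtree of $S'$ is admissible. It contains the image of $\alpha$, because collapsing everything outside $G\alpha$ gives the same minimal tree from $S$ and from $S'$.

The descended map sends both endpoints of $\alpha$ to one point. Redefine it to be constant on each translate of $\alpha$. This is consistent, because an element fixing a point of $\alpha$ fixes its upper endpoint. Finally, compose with the projection to the minimal subtree.

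Let $E_N\subset\Gamma$ be the set of points whose $f$-orbit first enters $\alpha$ at time $N\ge0$. Every $N$th preimage of a generic $y\in\alpha$ under the new map comes from a point of $E_N\cap f^{-N}(y)$. By Corollary 8 there are at least $\lambda_*^N/K$ such points. Integrating over $y$ gives
$$\lambda^N|E_N|\ge|\alpha|\lambda_*^N/K.$$
The sets $E_N$ are disjoint, so their lengths sum to at most $1$. The inequality follows. ∎

**Corollary 11.** *A lean map with $\lambda=\lambda_*$ is a train track map.*

*Proof.* If $\lambda=1$, its matrix is a permutation matrix. Suppose $\lambda>1$, and let $n$ be minimal such that $f^n$ folds at an interior point $x$ of some edge. Then $f(x),f^2(x),\dots$ are vertices. Iterated preimages of vertices are dense, so some short nondegenerate segment about $x$ satisfies the hypotheses of Lemma 10. The lemma says its length is zero, a contradiction. ∎

## 5. The infimum is attained

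**Proposition 12.** *Some admissible tree satisfies $\lambda(S)=\lambda_*$.*

Suppose not. Choose lean pairs $(S_k,f_k)$ with $\lambda_k>\lambda_*$ and $\lambda_k\to\lambda_*$.

Fix a nonprincipal ultrafilter and suppress $k$. Points and subgroups now denote sequences, and assertions are meant for almost all $k$. Exponents of $f$ are independent of $k$. A length is *infinitesimal* if its limit is zero, and *definite* otherwise.

By Lemmas 3 and 9, the graphs $\Gamma$ converge to a finite metric graph $\Gamma_\infty$ of length $1$. The maps converge to a surjection $f_\infty$ that stretches each of finitely many laps by $\lambda_*$. A *germ* is a direction at a point of $\Gamma_\infty$. It points up or down a ramp of definite length, and $f_\infty$ maps germs to germs.

Let $V\subset S$ consist of the lifts of endpoints of laps and their $f$-images. It contains the nodes and has boundedly many orbits. Let $V_\infty$ be its finite limit in $\Gamma_\infty$.

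We will use the following observation twice. If a factor is carried by a union of boundedly many subsegments of ramps, its invariants $(b,s)$ are bounded, because every peak is conjugate to the group at an endpoint of one of these segments. By Lemma 1, $(b,s)$ is therefore eventually constant along a monotone family of such factors.

### 5.1. The case $\lambda_*=1$

Here $f_\infty$ is a surjective 1-Lipschitz self-map of a compact space, so it is an isometry.

Take a generic point $x$ whose limit avoids the full orbits of $V_\infty$. Each of $f(x),f^2(x),\dots$ has a single preimage in $\Gamma$. So the weights of the edges containing these points satisfy
$$w(f^nx)=\lambda^{-n}w(x)<w(x).$$
Whenever $f^n(x)$ returns to the ramp of $x$, it therefore lies on a higher edge. This excludes an irrational rotation of a circle, so $f_\infty$ has finite order. It also shows that limits of jumps are dense in $\Gamma_\infty$.

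Choose $x$ so that the first power $f_\infty^p$ fixing its limit fixes a neighbourhood of it. Choose $F=gf^p$ to map a definite segment about $x$ into the same strand. Take a vertex $v_0$ on this strand infinitesimally close to $x$. Then $v_0$, $F(v_0)$, $F^2(v_0)$ are successively higher.

Put $\sigma=[v_0,F(v_0)]$. The segments $f^j(\sigma)$, for $0\le j<p$, are infinitesimal and have distinct limits in the interiors of ramps. Let $Z_j$ be the orbit of $f^j(\sigma)$ under the stabilizer of its highest point. If the multiplier of $f^p$ at $x$ were an integer, Lemmas 6 and 5 would contradict leanness. So it is not an integer. The same holds at all $p$ points of the orbit.

Delete from $\Gamma$ the open arcs of small radius $a$ about these $p$ points. Let $X(a)$ be the remaining component containing the lower endpoint $y$ of the arc about $x$. Let $P(a)$ be its group, lifted using our strand. Then $\Psi(P(a))\le P(a/2)$. Since there are jumps just below $y$, the group $G_y$ is maximal elliptic in $P(a)$ and has bounded fixed set over $X(a)$.

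If $P(a)$ were non-elliptic, then for small $a$ we would have $(b,s)(P(a))=(b,s)(P(a/2))$. By (C), the multiplier would be $\pm1$. Hence $P(a)=G_y$.

Thus $X(a)$ is a tree in which every vertex has the same group as the edge leading toward $y$. It contains no leaf of $\Gamma$ and no lower endpoint of another deleted arc. So it contains at least one upper endpoint.

This applies at each of the $p$ points. There are only $p$ upper endpoints, so each of these $p$ components is an arc, and there are no other components. Therefore $\Gamma$ is a circle on which every vertex has the same group as the next edge. The balanced vector $w$ strictly decreases all the way around this circle, which is absurd.

### 5.2. The case $\lambda_*>1$

Call a germ $\gamma$ at $z$ *rigid* if, for all small definite radii, each component of the preimage in $S$ of a ball about $z$ has just one point over the boundary point in direction $\gamma$. Upward germs in the interior of a ramp are rigid.

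**Claim 1.** *If $y\in\Gamma_\infty$ is neither periodic nor a limit of nodes, no power of $f_\infty$ sends both germs at $y$ to the same rigid germ.*

*Proof.* Suppose $f_\infty^n$ does. Choose an iterated preimage of a vertex at a small definite distance along the rigid germ. Pull it back to both sides of $y$ on a strand, obtaining a segment $\alpha$ of definite length.

By rigidity, the endpoints of $\alpha$ have the same $f^n$-image in $S$. As $y$ is not periodic, a short enough $\alpha$ is disjoint in $\Gamma$ from its first $n-1$ images. Lemma 10 makes $|\alpha|$ infinitesimal, a contradiction. ∎

**Claim 2.** *If $f_\infty^p$ fixes an upward germ $\gamma$ at $z$, the multiplier of $f^p$ along $\gamma$ is an integer.*

*Proof.* Represent $\gamma$ by a definite segment of a strand, starting at a point $x$, that $F$ maps into the same strand. Let $y_a$ be its point at distance $a$ from $x$. If $G_{y_a}=G_{F(y_a)}$ for some small $a$, we are done. Otherwise there is a jump between $x$ and $y_a$ for every small $a>0$.

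Let $N(a)$ be the component containing $x$ of the preimage of the ball of radius $a$ about the image of $x$. Let $P(a)$ be its stabilizer. Then $G_{y_a}$ is maximal elliptic in $P(a)$ and has bounded fixed set in $N(a)$. Also
$$\Psi(P(a))\le P(2\lambda_*^pa).$$
If every $P(a)$ is non-elliptic, then $(b,s)(P(a))$ is constant for small $a$, and (C) gives multiplier $\pm1$.

Otherwise $P(a)=G_{y_a}$ for all small $a$. Then $\gamma$ is rigid, and stabilizers in $N(a)$ increase toward $y_a$.

Suppose another germ at $z$ is periodic. Some $F^l$ moves a point $y$ over that germ farther out over the same germ, and so farther from $y_a$. Since $P(a)$ is abelian, $\Psi^l(G_y)\le G_y$. The multiplier is therefore an integer.

It remains to exclude the case where $\gamma$ is the only periodic germ at $z$. Then a power of $f_\infty^p$ sends every germ at $z$ to $\gamma$. By Corollary 8, at least $\lambda_*^N/K$ germs map to $\gamma$ under $f_\infty^N$. So $z$ has infinitely many iterated preimages. One of them is neither periodic nor a limit of nodes, contradicting Claim 1. ∎

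We now select boundedly many of the stabilizers to keep. A *pin* is a pair $(x,A)$ with $x\in S$ and $A\le G_x$. Its *image* is $(f(x),\Phi(A))$. A pin $(x',A')$ *covers* $(x,A)$ if $A\le A'$, the two points lie on a common strand, and $x'$ is below $x$ or infinitesimally close to it.

**Claim 3.** *There is a $G$-invariant set of pins with boundedly many orbits that contains $(v,G_v)$ for all $v\in V$, and in which the image of each pin is covered by some pin.*

*Proof.* For each of the boundedly many orbit representatives $v\in V$, consider
$$(x_n,A_n)=(f^n(v),\Phi^n(G_v)),\qquad n\ge1.$$
There are two ways to stop.

1. Some term is covered by a pin $(v',G_{v'})$ with $v'\in V$, or by a translate of an earlier term. Then we keep the terms before it.
2. Some term is *slack*, meaning that $x_n$ is interior to a strand and $A_n$ fixes a definite segment below $x_n$ on it. This segment is stretched by $\lambda$ at each step until it meets $V$. So it contains a point $x'$ with $f^m(x')\in V$ for some $m$. We keep the earlier terms and the pins $(f^j(x'),\Phi^j(A_n))$ for $0\le j<m$.

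It suffices to show that one of these occurs. Suppose neither does.

Then each $x_n$ is interior to a lap, at a definite distance below its upper endpoint. The map $f$ preserves the upward direction on this lap, since otherwise the next term would be slack. Let $z_n\in\Gamma_\infty$ be the limit of $x_n$. The upward germ determined by $x_n$ maps to the one determined by $x_{n+1}$.

If $\{z_n\}$ is finite, these germs are eventually periodic, say with period $p$. Claim 2 gives $\Psi(A_n)\le A_n$ for large $n$. So a translate of $(x_n,A_n)$ covers $(x_{n+p},A_{n+p})$, a contradiction. Hence the $z_n$ are distinct, and $z_n\notin V_\infty$ for $n\ge n_0$.

We establish two facts about indices $n_0\le n<m$.

**(†)** *If $z_m$ is above $z_n$ on the same ramp, the multiplier of $f^{m-n}$ at $x_n$ is not an integer.*

Otherwise $\Psi(A_n)\le A_n$ would fix $x_n$, making $(x_m,A_m)$ slack.

**(‡)** *For each $c>0$ there is $\delta>0$ such that, if $z_n$ is at height greater than $c$ on its ramp, then $z_m$ is not within $\delta$ above $z_n$ on that ramp.*

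To see this, take a short definite segment $\alpha$ descending from $x_{n_0}$. Choose it so that its limit avoids $V_\infty$ and the finitely many periodic orbits meeting $V_\infty$. We may assume $c<\lim|\alpha|$.

The limit of $f^{n-n_0}(\alpha)$ starts downward from $z_n$ and is longer than $c$. By Claim 1, it cannot turn upward in the interior of a ramp. The same holds with $m$ in place of $n$. Thus the point $y$ of this path at distance $c\lambda_*^{n-m}$ below $x_n$ is mapped by $f^{m-n}$ to distance $c$ below $x_m$, up to infinitesimals. If $\delta<c(1-1/\lambda_*)$, this image is lower than $y$. The multiplier is then an integer, contradicting (†).

Now choose a minimal nonempty closed invariant subset $W$ of the set of accumulation points of $(z_n)$. If $W$ is infinite, it is perfect. It then contains arbitrarily close pairs of points near an interior point of a ramp. The sequence $(z_n)$ accumulates at both points of such a pair, contradicting (‡).

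So $W$ is a periodic orbit. A subsequence of $(z_n)$ approaches a point of $W$ along one germ. After shifting the indices, we may assume that this germ is periodic, of period $p$. If it points downward, the subsequence approaches from below, contradicting (‡). If it points upward, then $z_{n+p}$ is above $z_n$ for large $n$ in the subsequence, and Claim 2 contradicts (†). ∎

*Construction of a bounded model.* Keep the graph $\Gamma$ and the groups at its nodes, and define two new graphs of groups.

- In the first, every group over the interior of a ramp is replaced by its bottom edge group.
- In the second, the group at an interior point $y$ of a strand is generated by the bottom edge group and the groups $A$ of all interior pins $(x,A)$ at or below $y$.

Both have fundamental group $G$, as one sees by collapsing all non-bottom edges. Their trees $S^0$ and $S'$ come with equivariant maps $S^0\to S'\to S$ that are isometric on strands. The tree $S'$ has the same elliptic subgroups as $S$. It is minimal, since any invariant subtree maps onto $S$.

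Each point of $V$ has a unique preimage in $S'$. Each lap is mapped by $f$ onto a segment of a strand with endpoints in $V$. So $f$ lifts, lap by lap, to a $\Phi$-equivariant map $h:S^0\to S'$. It stretches each strand by $\lambda$ onto a geodesic.

Let $(x,A)$ be a pin interior to a strand. We claim that $\Phi(A)$ fixes a point infinitesimally close to $h(x)$. This is clear if $f(x)$ is a node. Otherwise, let $(x',A')$ cover the image pin. In $S'$, the group $\Phi(A)$ fixes $x'$ and the top of the common strand, and so fixes a point infinitesimally close to one preimage of $f(x)$. All other preimages are translates of this one by $G_{f(x)}$, which centralizes $\Phi(A)$. This proves the claim.

The group $\Phi(A)$ also fixes the $h$-image of the top of the strand through $x$. It therefore moves $h(y)$ by a uniformly infinitesimal amount for every $y$ above $x$. Now the stabilizer $G'_y$ of an interior point $y$ in $S'$ is abelian. It is generated by boundedly many such $A$ and the bottom edge group, whose image fixes $h(y)$. Hence $\Phi(G'_y)$ fixes a point infinitesimally close to $h(y)$.

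Take the nodes and pins as the vertices of $S'$. We obtain a $\Phi$-equivariant map $f':S'\to S'$, geodesic on edges, with
$$|f'(e)|\le\lambda|e|+o(1).$$

There are boundedly many edge orbits, of total length $1$. Collapse the infinitesimal ones to get a nontrivial minimal tree $S''$. If $X$ is a collapsed component, then $f'(X)$ is connected and projects to a subset of $\Gamma$ of infinitesimal length. Its image in $S''$ therefore has infinitesimal diameter, and the centre of this image is fixed by $\Phi(\operatorname{Stab}X)$. Send the vertex corresponding to $X$ to this centre.

This gives an equivariant self-map of $S''$ satisfying the same length estimate. All edges of $S''$ have definite length. By Lemma 4, $S''$ is admissible and $\lambda(S'')\le\lambda_*+o(1)$.

The trees $S''_k$ have boundedly many edge orbits, so the numbers $\lambda(S''_k)$ lie in a finite set. Thus $\lambda(S''_k)=\lambda_*$ for almost all $k$. This contradiction proves Proposition 12. ∎

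## 6. Proof of Theorem A and the Corollary

Proposition 12 and Corollary 11 give a train track map $f_S$, with irreducible matrix, on an admissible tree $S$. Together with Lemma 2, this proves part 1 except for its last sentence.

**Part 2.** Induct on $(b,s,t)(G)$ in the lexicographic order. The vertex stabilizers of $S$ that are not elliptic in $\mathcal D$ are proper factors, so they have smaller complexity by Lemma 1. By Lemma 2, $\Phi$ permutes their conjugacy classes.

For a cycle of length $p$, choose a representative $P$ and an automorphism $\Psi=\operatorname{ad}_g\circ\Phi^p$ preserving $P$. Induction gives a $P$-tree with a filtered $\Psi$-map $f_P$. Transport this tree to $\Phi^j(P)$ for $0\le j<p$. Map each copy to the next by the identity, and map the last by $g^{-1}f_P$.

Insert these trees equivariantly at the corresponding vertices of $S$, attaching edges at fixed vertices of their stabilizers. The result is a minimal tree $T\in\mathcal D$. Send each remaining vertex $v$, equivariantly, to a vertex over $f_S(v)$ fixed by $\Phi(G_v)$. Extend geodesically over the edges coming from $S$ to obtain $f$.

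Let these edges form the top stratum. For each cycle, take as lower strata the unions of the copies of the strata of $f_P$. The lower strata have the required properties by induction. For a top edge $e$, the path $f^n(e)$ projects to the geodesic $f_S^n(e)$, so it crosses no top edge twice. This proves part 2.

If any tree was inserted, the lower strata form a proper invariant subforest containing an axis. So $S\in\mathcal D$ when $\Phi$ is irreducible, completing part 1.

**Part 3.** Translation lengths in trees of $\mathcal D$ are comparable, so we may compute in $T$. Since $\|\Phi^n(g)\|_T$ is at most the length of $f^n([x,gx])$, the number $\operatorname{gr}(\Phi)$ is at most the spectral radius of $f$. It is at least $1$, because $\Phi$ preserves hyperbolicity.

Suppose a stratum $H$ has eigenvalue $\lambda_H>1$. For $e\subset H$, some $f^N(e)$ crosses two edges $e'$ and $ge'$ of $H$ with the same orientation. The first $H$-edge of $f^n(e')$ and its $\Phi^n(g)$-translate then lie coherently on the geodesic obtained by tightening $f^{N+n}(e)$. So $\|\Phi^n(g)\|_T$ is at least the number of $H$-edges in $f^n(e')$. Thus $\operatorname{gr}(\Phi)\ge\lambda_H$, and $\operatorname{gr}(\Phi)$ equals the spectral radius of $f$. ∎

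**The Corollary.** All GBS trees of a non-elementary GBS group lie in one deformation space [Fo, Corollary 6.10], which is therefore preserved by every automorphism. A fully irreducible automorphism has no periodic conjugacy class of proper factors, so Lemma 2 gives $S\in\mathcal D$.

The cyclic JSJ deformation space of a finitely presented group exists and is preserved by all automorphisms [GL2]. Its edge groups are infinite when the group is one-ended. ∎

## 7. Proof of Theorem B

### The vertex group

Let $C$ be Thompson's finitely presented group $F$ [CFP], acting on $[0,1]$ and fixing the rest of $\mathbb R$. Let $a(t)=2t$, so that $a^{-1}Ca\le C$.

Fix $1\ne c\in C$. For an interval $I$, let $c_I$ be the affinely rescaled copy of $c$ supported on $I$. It belongs to $C$ when $I\subset[0,1]$ is a standard dyadic interval. Put
$$I_i=[1+2^{-2i-2},\,1+2^{-2i-1}]\quad(i\ge0),\qquad \mathcal N=\{2^k-k+1:k\ge1\}.$$
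Let $J_i=I_{i+1}$ for $i\in\mathcal N$, and $J_i=2I_{i+1}$ otherwise.

Each of the families $(I_i)$ and $(J_i)$ consists of disjoint intervals in $(1,4)$. So there is a permutation $h$ of $\mathbb R$ that fixes $(-\infty,1]$ pointwise and maps each $I_i$ onto $J_i$ by an increasing affine map.

Put $b_i=c_{I_i}$ and $b=b_0$. Then $b$ and $h$ centralize $C$, no $b_i$ belongs to $C$, and
$$\begin{aligned}
a^{-1}hb_ih^{-1}a&=b_{i+1} &&(i\notin\mathcal N),\\
hb_ih^{-1}&=b_{i+1},\qquad a^{-1}b_{i+1}a=c_{I_{i+1}/2}\in C &&(i\in\mathcal N).
\end{aligned}\tag{1}$$
These equations express $b_i$ recursively as a word of length $O(i+1)$ in $a,b,h$.

Consider the abstract group generated by $C,a,b,h$, subject to (1), the relations giving $a^{-1}Ca\le C$, and $[b,C]=[h,C]=1$. It is finitely generated and recursively presented. It maps to the permutation group above, so $C$ embeds in it and no $b_i$ lies in $C$. By Higman's theorem [H], every finitely generated recursively presented group embeds in a finitely presented group. Let $A$ be such an overgroup.

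### The automorphism

Let
$$G=\langle A,x,y\mid [x,C]=[y,C]=1\rangle.$$
This is a graph of groups with one vertex group $A$ and two loops with edge group $C$. Define $\Phi$ to be the identity on $A$, and set
$$\Phi(x)=xbx^{-1}b\cdot y\cdot axa^{-1}h,\qquad \Phi(y)=x.$$
Both images centralize $C$, because $a^{-1}Ca\le C$. The inverse fixes $A$ and is given by
$$x\mapsto y,\qquad y\mapsto(yby^{-1}b)^{-1}\,x\,(aya^{-1}h)^{-1}.$$
Thus $\Phi$ is an automorphism, and it preserves the deformation space.

### Counting cancellations

Consider the reduced form of $\Phi^n(x)$, with stable letters $x^{\pm1},y^{\pm1}$ and coefficients in $A$. By Britton's lemma, consecutive stable letters cancel only if they are mutually inverse and the coefficient between them lies in $C$.

Both $\Phi(x)$ and $\Phi(y)$ begin with $x$, and their last stable letter is $x$. By induction, consecutive stable letters in $\Phi^n(x)$ are of three kinds.

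- **Equal signs.** The adjacent letters of their images again have equal signs, and do not cancel.
- **Signs $(-,+)$.** The coefficient is $b^{\pm1}$. The images meet in $x^{-1}b^{\pm1}x$, and do not cancel.
- **Signs $(+,-)$.** We call these *turns*. They have the form $xb_i^{\pm1}x^{-1}$ or $yb_i^{\pm1}y^{-1}$.

By (1), a turn evolves under $\Phi$ as follows, and likewise with inverse coefficients.

| Turn | Next turn | Cancellation |
|---|---|---|
| $xb_ix^{-1}$, $i\notin\mathcal N$ | $xb_{i+1}x^{-1}$ | none |
| $xb_ix^{-1}$, $i\in\mathcal N$ | $yb_{i+1}y^{-1}$ | one pair $x,x^{-1}$ |
| $yb_iy^{-1}$ | $xb_ix^{-1}$ | none |

Each letter $x^{\pm1}$ creates one new turn $xb_0^{\pm1}x^{-1}$ inside its image. Give this turn age $0$. It has the form $xb_i^{\pm1}x^{-1}$ at age $i+|\mathcal N\cap[0,i)|$. By the choice of $\mathcal N$, applying $\Phi$ causes a cancellation exactly at the turns of ages $2,4,8,\dots$.

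Let $X_n$ and $Y_n$ count the letters $x^{\pm1}$ and $y^{\pm1}$ in $\Phi^n(x)$, with $X_n=0$ for $n<0$. There are $X_{n-1-j}$ turns of age $j$. Hence $X_0=1$, $Y_0=0$, and
$$Y_{n+1}=X_n,\qquad X_{n+1}=3X_n+Y_n-2\sum_{k\ge1}X_{n-1-2^k}.$$
Therefore
$$\sum_{n\ge0}X_nz^n=\frac1{1-3z-z^2+2z^2E(z)},\qquad E(z)=\sum_{k\ge1}z^{2^k}.$$

The image of each $x^{\pm1}$ loses at most one letter, so $2X_n\le X_{n+1}\le4X_n$. The radius of convergence $\rho$ thus lies in $[1/4,1/2]$. By Pringsheim's theorem, $\rho$ is a singular point. The denominator is analytic in the unit disc, so it vanishes at $\rho$:
$$E(\rho)=\frac{\rho^2+3\rho-1}{2\rho^2}.$$
Mahler [Ma] proved that $\sum_{k\ge0}z^{2^k}$ is transcendental at every algebraic $z$ with $0<|z|<1$. Hence $\rho$ is transcendental.

### Conclusion

The word $\Phi^n(x)$ is cyclically reduced, since its first and last stable letters are positive. Its translation length is therefore $X_n+Y_n$. Each of its coefficients has word length $O(n)$, so its word length is $O(n(X_n+Y_n))$.

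Since $\Phi$ fixes $A$ and $\Phi(y)=x$, no element has a larger exponential growth rate than $x$. Thus $\operatorname{gr}(\Phi)$ and the stretch factor for conjugacy length both equal the transcendental number $1/\rho$.

The proof of Theorem A(3) used only non-cancellation in exponentially growing strata, and made no assumption on edge groups. Relative train track maps have this property. Indeed, by their three axioms, the iterated image of an edge in such a stratum alternates between legal paths in that stratum and homotopically nontrivial lower paths (compare [BH, Lemma 5.8]).

A relative train track map for $\Phi$ in $\mathcal D$, or a map as in Theorem A(2), would therefore make $\operatorname{gr}(\Phi)$ algebraic. So neither exists. ∎
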